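# Orbits and monodromy of periodic generalized harmonic oscillators from polar coordinates in the Floquet frame

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of J. Unterberger's theorem on the monodromy of time-periodic Schrödinger operators with at most quadratic potential, together with the underlying classification of Schrödinger–Virasoro orbits. Both follow from writing the periodic Floquet factor of the associated Hill equation in polar coordinates. This produces the propagator as an explicit product of unitary operators, which stays regular at the zeros of the stabilizing vector field $\xi$. It also identifies the phase with the finite part of $\int_0^{2\pi}d\theta/\xi$. No special function, complex time or metaplectic group is needed. The original statements are corrected at three points.

## 0 Introduction

The Schrödinger–Virasoro algebra was introduced by M. Henkel [Hen] as an infinite-dimensional enlargement of the symmetry algebra of the free Schrödinger equation. The corresponding group SV, studied by C. Roger and J. Unterberger [RU], acts on the affine space $\mathcal S^{aff}_{\le2}$ of operators

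$$D=-2i\partial_\theta-\partial_x^2+V_2(\theta)x^2+V_1(\theta)x+V_0(\theta)$$

with $2\pi$-periodic coefficients. Each such $D$ has an associated Hill operator $\partial_\theta^2+V_2$. It also has a *monodromy operator* $M$ on $L^2(\mathbb R)$, which evolves the solutions of $D\psi=0$ through one period.

Unterberger [U] listed the orbits and computed $M$ on each of them. His main result is that $M$ is unitarily equivalent to multiplication by

$$k\mapsto e^{-ikT-i\pi\gamma},\qquad T=\int_0^{2\pi}\frac{d\theta}{\xi(\theta)}.\tag{0.1}$$

Here $\gamma$ is a constant and $\xi$ is a normalized periodic vector field stabilizing the Hill operator. The variable $k$ is the spectral parameter of a *model operator*: the harmonic oscillator, the harmonic repulsor, the Laplacian or the Airy operator.

The difficulty is that $\xi$ may vanish. The integral must then be regularized, and the method of H. Lewis and W. Riesenfeld [LR], which uses $\int d\theta/\xi$ as a new time, becomes singular. The proof in [U] first reduces $D$ to a normal form by means of A. Kirillov's classification [Kir]. It then diagonalizes an Ermakov–Lewis invariant family by family, with confluent hypergeometric and Airy functions among others, and continues the eigenfunctions around the zeros of $\xi$ in complex time.

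Two other lines of work are close to ours. The first exploits the exact correspondence between classical and quantum quadratic dynamics (see K. Wolf [Wol]). G. Hagedorn, M. Loss and J. Slawny [HLS] obtained the spectral type of $M$ in this way; see also [Wei], [BGMR], and [LLZ], where the Airy (Stark) normal form occurs. The second is the classification of Hill operators by developing maps, due to W. Goldman and G. Segal [Seg], of which A. Alekseev and E. Meinrenken [AM] give a concise account. Our Lemma 2.2.1 is their argument. As far as we know, neither line yields the value (0.1) of $T$ when $\xi$ vanishes.

Our proof rests on one change of variables. Take a basis $\Psi$ of solutions of the Hill equation, divide out its Floquet exponential $e^{tA}$, and write what remains in polar coordinates $(r,\beta)$. The Wronskian condition becomes

$$\frac1\xi=\dot t+\frac{\dot\beta}{\cos^2\beta+\kappa\sin^2\beta},\qquad \kappa\in\{1,0,-1\}.$$

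The last term is the derivative of a periodic function, and it carries all the singularities of $1/\xi$. The functions $r,\beta,t$ themselves are smooth and give the propagator directly. Curves of this shape occur as examples in [BFP] and [AM]. The point here is to use them for every potential, so that the monodromy theorem needs no classification and all non-resonant operators are treated at once.

The result is Theorem 3.3.2, with Corollary 3.3.3. The orbits are given by Theorem 2.3.1. These differ from the statements of [U] at three points, justified in section 4:

– the list of orbits must be enlarged;

– the action of $M$ on the eigenfunctions of the invariant contains a Maslov factor, which does not affect the unitary equivalence (0.1);

– for the resonantly driven harmonic oscillator, (0.1) is false with the field $\xi$ used in [U]. The monodromy is a translation, and the natural model operator is $-i\partial_x$.

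The paper is organized as follows. Section 1 contains the definitions. Section 2 introduces the polar coordinates and classifies the orbits. Section 3 computes the monodromy, using only sections 1 and 2.1. Section 4 derives the isotropy algebras and compares our statements with those of [U]. We take for granted only the conjugacy classes of $SL(2,\mathbb R)$, the Fredholm alternative for a periodic differential equation, and basic properties of the Fourier transform and the Hermite basis.

*Notation.* A periodic function is a smooth real $2\pi$-periodic function of $\theta$. We set $p=-i\partial_x$ and

$$H=\tfrac12(p^2+V_2x^2+V_1x+V_0),$$

so that $D=2(H-i\partial_\theta)$. For column vectors in $\mathbb R^2$ we write $u\wedge v=\det(u,v)$ and $\mathbf e_\beta=(\cos\beta,\sin\beta)$. For $\kappa\in\{1,0,-1\}$,

$$A_\kappa=\begin{pmatrix}0&-\kappa\\1&0\end{pmatrix},\qquad w(\beta)=\mathbf e_\beta\wedge A_\kappa\mathbf e_\beta=\cos^2\beta+\kappa\sin^2\beta .$$

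The model operators are $K_\kappa=\frac12(p^2+\kappa x^2)$ and $K_{Ai}=\frac12(p^2+x)$. We put $\Pi=e^{-i\pi K_1}$, so that $\Pi\varphi(x)=-i\varphi(-x)$.

Our $\xi$ is always real. Where [U] uses an imaginary field $i\eta$, our $\xi$ is $\eta$. Replacing $\xi$ by $-\xi$ turns (0.1) into the sign convention of the introduction of [U].

## 1 The Schrödinger–Virasoro action and the monodromy operator

**Definition 1.1** (see [RU]). *The group* SV *is generated by the time reparametrizations $\phi\in\mathrm{Diff}_+(\mathbb R/2\pi\mathbb Z)$ and the pairs $(a,b)$ of periodic functions. They send $(V_2,V_1,V_0)$ respectively to*

$$\big(\dot\phi^2\,V_2\circ\phi+\tfrac12\Theta(\phi),\ \ \dot\phi^{3/2}\,V_1\circ\phi,\ \ \dot\phi\,V_0\circ\phi\big),\tag{1.1}$$

$$\big(V_2,\ \ V_1-2(\ddot a+V_2a),\ \ V_0-aV_1+a^2V_2+a\ddot a-2\dot b\big),\tag{1.2}$$

*where $\Theta(\phi)=\dddot\phi/\dot\phi-\frac32(\ddot\phi/\dot\phi)^2$ is the Schwarzian derivative.*

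If $\tilde V_2$ is the first entry of (1.1), the chain rule gives

$$(\partial^2+\tilde V_2)(\dot\phi^{-1/2}\,\psi\circ\phi)=\dot\phi^{3/2}\,\big((\partial^2+V_2)\psi\big)\circ\phi.\tag{1.3}$$

**Definition 1.2.** *A trajectory of $D$ is a real solution of $\ddot q+V_2q+\frac12V_1=0$. The operator $D$ is resonant if it has no periodic trajectory.*

The transformations (1.1) and (1.2) send a trajectory $q$ to $\dot\phi^{-1/2}q\circ\phi$ and $q+a$. Hence resonance depends only on the orbit.

Call a family $G(\theta)$ of unitary operators *smooth* if $(\theta,\varphi)\mapsto G(\theta)^{\pm1}\varphi$ are smooth maps $\mathbb R\times\mathscr S\to\mathscr S$, where $\mathscr S$ is the Schwartz space. All operator identities below are computed on $\mathscr S$.

**Definition 1.3.** *A fundamental solution of $D$ is a smooth family $G$ with $i\dot G=HG$. The monodromy operator is $M=G(2\pi)G(0)^{-1}$.*

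A fundamental solution is constructed in section 3. It solves the Cauchy problem uniquely, because $\langle G(\theta)\varphi,\psi(\theta)\rangle$ is constant for every $\varphi\in\mathscr S$ and every solution $\psi$. In particular $M$ does not depend on $G$. Since $G(\theta+2\pi)$ is again a fundamental solution,

$$G(\theta+2\pi)=G(\theta)M',\qquad M':=G(0)^{-1}MG(0).\tag{1.4}$$

## 2 Classification of the orbits

### 2.1 Polar coordinates in the Floquet frame

**Definition 2.1.1.** *Let $n\in\mathbb Z$ and $T\ne0$, with $n=0$ if $\kappa=1$. A Floquet curve of type $(\kappa,n,T)$ is a smooth curve*

$$\Psi=(\psi_1,\psi_2)=r\,e^{tA_\kappa}\mathbf e_\beta\qquad\text{with}\qquad\Psi\wedge\dot\Psi=1,$$

*where $r>0$ is periodic, $t(\theta+2\pi)=t(\theta)+T$ and $\beta(\theta+2\pi)=\beta(\theta)+n\pi$. Its stabilizer is $\xi=\psi_1^2+\kappa\psi_2^2$.*

Such a curve satisfies $\Psi(\theta+2\pi)=(-1)^ne^{TA_\kappa}\Psi(\theta)$ and $\Psi\wedge\ddot\Psi=0$. It is therefore a basis of solutions of a unique Hill equation $\ddot\psi+V_2\psi=0$ with $V_2$ periodic. Since $\det e^{tA_\kappa}=1$ and $\xi=\Psi\wedge A_\kappa\Psi$, the Wronskian condition and the stabilizer read

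$$r^2\big(\dot\beta+\dot t\,w(\beta)\big)=1,\qquad \xi=r^2w(\beta).\tag{2.1}$$

**Lemma 2.1.2.** *Every Hill equation has a basis of solutions with Wronskian $1$ such that $\Psi(\theta+2\pi)=\pm e^{TA_\kappa}\Psi(\theta)$, where $T\neq0$ if $\kappa\le0$. Every such basis is a Floquet curve, with the same $\kappa$, and with the same $T$ if $\kappa\le0$.*

**Proof.** The first assertion says that each matrix in $SL(2,\mathbb R)$ is conjugate in that group to a rotation, or up to sign to a non-trivial unipotent or hyperbolic normal form.

Put $t=T\theta/2\pi$. The curve $e^{-tA_\kappa}\Psi$ never vanishes and is periodic up to sign. Write it as $r\mathbf e_\beta$; then $r$ and $\beta$ behave as required.

If $\kappa=1$, then $e^{tA_1}\mathbf e_\beta=\mathbf e_{\beta+t}$, so we may move $n\theta/2$ from $\beta$ to $t$. This makes $n=0$, and the new $T$ is positive by (2.1). $\square$

For a periodic function with finitely many singularities per period, remove the symmetric $\varepsilon$-neighbourhood of each singularity. If the integral over the rest of the period is $C/\varepsilon+c+o(1)$, we write $\mathrm{f.p.}\int_0^{2\pi}=c$. This *finite part* includes the ordinary integral and the principal value.

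**Lemma 2.1.3.** *Let $\Psi$ be a Floquet curve of type $(\kappa,n,T)$ for $\partial^2+V_2$.*

1. *The function $\xi$ is periodic, stabilizes the Hill operator, and is normalized:*
$$\tfrac12\dddot\xi+2V_2\dot\xi+\dot V_2\xi=0,\qquad \xi\ddot\xi-\tfrac12\dot\xi^2+2V_2\xi^2=2\kappa.\tag{2.2}$$
2. *One has $n\ge0$. In one period, $\xi$ has no zero if $\kappa=1$, exactly $n$ double zeros if $\kappa=0$, and exactly $2n$ simple zeros if $\kappa=-1$.*
3. *One has $\displaystyle \mathrm{f.p.}\int_0^{2\pi}\frac{d\theta}{\xi}=T$.*

**Proof.** 1. Periodicity follows from (2.1). Put $\rho=\dot\psi_1^2+\kappa\dot\psi_2^2$. The Hill equation gives $\ddot\xi=2\rho-2V_2\xi$ and $\dot\rho=-V_2\dot\xi$, while $\xi\rho-\frac14\dot\xi^2=\kappa(\Psi\wedge\dot\Psi)^2=\kappa$. These three relations imply (2.2).

2. Wherever $w(\beta)=0$, equation (2.1) gives $\dot\beta=r^{-2}>0$. So $\beta$ crosses the zeros of $w$ transversally and only upwards. It remains to count the zeros of $w$ in a half-open interval of length $n\pi$.

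3. By (2.1),

$$\frac1\xi=\dot t+\frac{d}{d\theta}F(\beta),\tag{2.3}$$

where $F(\beta)=\beta$, $\ \tan\beta$, $\ \frac12\log|\tan(\beta+\frac\pi4)|$ for $\kappa=1,0,-1$ respectively. In each case $F(\beta(\theta))$ has period $2\pi$. Near a zero $\theta_j$ of $\xi$ it equals a smooth function plus $c_j/(\theta-\theta_j)$ or $c_j\log|\theta-\theta_j|$. The boundary terms at $\theta_j\pm\varepsilon$ therefore contribute $-2c_j/\varepsilon+O(\varepsilon)$ or $O(\varepsilon)$, and the finite part is $\int_0^{2\pi}\dot t\,d\theta=T$. $\square$

If $V_2$ is analytic, (2.3) shows that the residues of $1/\xi$ on the real axis are $0$ for $\kappa=0$ and alternately $\pm\frac12$ for $\kappa=-1$. Then $T$ is also the integral of $1/\xi$ along a contour passing just above the zeros.

### 2.2 Normal forms of Hill operators

**Lemma 2.2.1** (compare [Seg], [AM]). *Two Hill operators having Floquet curves of the same type are related by a time reparametrization.*

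**Proof.** Let $\Phi_s$ be the flow of the vector field $w(\omega)\partial_\omega$ on $\mathbb R$. It describes the action of $e^{sA_\kappa}$ on polar angles and commutes with translation by $\pi$. Hence $\omega=\Phi_t(\beta)$ is a polar angle of $\Psi$, and

$$\dot\omega=|\Psi|^{-2}>0,\qquad\omega(\theta+2\pi)=m(\omega(\theta)),\qquad m:=\Phi_T+n\pi.$$

The range of $\omega$ is an open interval on which $m>\mathrm{id}$, and its finite endpoints are fixed by $m$. It is thus a connected component of the set $\{m>\mathrm{id}\}$.

If $\kappa=1$, this set is $\mathbb R$. The same holds if $\kappa\le0$ and $n\ge1$, because $\Phi_T$ fixes the zeros of $w$ and so moves points by less than $\pi$. In the remaining case the set is $\{Tw>0\}$, whose components are translates of each other by multiples of $\pi$.

Adding a multiple of $\pi$ to $\beta$ changes $\Psi$ at most by a sign. We may therefore assume that the angles $\omega,\tilde\omega$ of our two curves $\Psi,\tilde\Psi$ have the same range. Then $\phi=\omega^{-1}\circ\tilde\omega$ is an increasing diffeomorphism commuting with translation by $2\pi$. The curves $\dot\phi^{-1/2}\Psi\circ\phi$ and $\tilde\Psi$ have the same angle $\tilde\omega$ and the same norm $\dot{\tilde\omega}^{-1/2}$, so they coincide. Now apply (1.3). $\square$

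It remains to exhibit one curve of each type.

Suppose $n=0$. Then $\xi$ has no zero, so $T>0$ unless $\kappa=-1$. Take $t=T\theta/2\pi$ and $r^2=2\pi/|T|$, with $\beta=0$ if $T>0$ and $\beta=\pi/2$ if $T<0$. This satisfies (2.1) and gives the constant potential $\kappa(T/2\pi)^2$.

Suppose $n\ge1$. Take $\beta=n\theta/2-\pi/4$ and $0<|\alpha|<1$, and abbreviate $s=\sin n\theta$. Both rows of the following table satisfy (2.1).

| $\kappa$ | $w(\beta)$ | $r^2$ | $\dot t$ | $T$ |
|---|---|---|---|---|
| $-1$ | $s$ | $\dfrac{2(1+\alpha s)}{n}$ | $\dfrac{-n\alpha}{2(1+\alpha s)}$ | $\dfrac{-\pi n\alpha}{\sqrt{1-\alpha^2}}$ |
| $0$ | $\dfrac{1+s}2$ | $\dfrac{2(1+\alpha s)}{n(1-\alpha)}$ | $\dfrac{-n\alpha}{1+\alpha s}$ | $\dfrac{-2\pi n\alpha}{\sqrt{1-\alpha^2}}$ |

In each row $T$ takes every non-zero value. Substituting $\xi=r^2w(\beta)$ in the second equation of (2.2) gives the respective potentials, which are those of [Kir], [U]:

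$$u_{n,\alpha}=\frac{n^2}4\,\frac{1+6\alpha s+4\alpha^2s^2}{(1+\alpha s)^2},\qquad v_{n,\alpha}=\frac{n^2}4\,\frac{(1-\alpha)^2+2\alpha(3-\alpha)s+4\alpha^2s^2}{(1+\alpha s)^2}.$$

Since $u_{n,-\alpha}(\theta)=u_{n,\alpha}(\theta+\pi/n)$, one may take $\alpha>0$ in the first family.

### 2.3 The SV-orbits

**Theorem 2.3.1.** *Every $D\in\mathcal S^{aff}_{\le2}$ lies in the orbit of an operator with one of the following potentials, where $n\ge1$, $C\ne0$ and $\gamma,\sigma\in\mathbb R$:*

- **(i)** $\alpha x^2+\gamma$, *with* $\alpha\in\mathbb R$;
- **(i)bis** $n^2x^2+C\cos(n\theta-\sigma/2)\,x+\gamma$;
- **(i)ter** $Cx+\gamma$;
- **(ii)** $u_{n,\alpha}x^2+\gamma$, *with* $0<\alpha<1$;
- **(iii)** $v_{n,\alpha}x^2+\gamma$, *with* $0<|\alpha|<1$;
- **(iii)bis** $v_{n,\alpha}x^2+C(1+\alpha\sin n\theta)^{1/2}\cos(\frac\pi4-\frac{n\theta}2)\,x+\gamma$, *with $0<|\alpha|<1$ and $n$ even.*

*The resonant families are* (i)bis, (i)ter *and* (iii)bis.

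**Proof.** By Lemma 2.1.2 and section 2.2 we may assume that $V_2$ is a constant $\alpha$, or $u_{n,\alpha}$, or $v_{n,\alpha}$. By the Fredholm alternative, $V_1=y+2(\ddot a+V_2a)$, where $a$ is periodic and $y$ is a periodic solution of the Hill equation. Moreover $D$ is resonant if and only if $y\ne0$. Applying (1.2) with a suitable $b$ replaces $V_1$ by $y$ and makes $V_0$ constant.

We list the possible $y\neq0$. For a constant potential they exist only if $\alpha=n^2$ or $\alpha=0$, which gives (i)bis and (i)ter. For $u_{n,\alpha}$ there are none, since the monodromy matrix is hyperbolic. For $v_{n,\alpha}$ one has $\Psi(\theta+2\pi)=(-1)^n(\psi_1,\psi_2+T\psi_1)$. So $n$ must be even and $y$ proportional to $\psi_1=r\cos\beta$, which gives (iii)bis. $\square$

## 3 The monodromy operator

### 3.1 The model operators

For $v\in\mathbb R^2$ put $\ell(v)=v_1x+v_2p$. The following facts are classical.

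**Lemma 3.1.1.**

1. *The unitary groups generated by $x$, $p$, $x^2$, $xp+px$, $K_\kappa$ and $K_{Ai}$ are smooth, and*
$$e^{itK_\kappa}\,\ell(v)\,e^{-itK_\kappa}=\ell(e^{tA_\kappa}v).\tag{3.1}$$
2. *The operator $K_1$ has simple eigenvalues $k\in\mathbb N+\frac12$. On the even and on the odd functions, $K_0$ is unitarily equivalent to multiplication by $k$ on $L^2(\mathbb R_+)$, and $K_{-1}$ to multiplication by $k$ on $L^2(\mathbb R)$. The operators $K_{Ai}$ and $p$ are unitarily equivalent to multiplication by $k$ on $L^2(\mathbb R)$.*
3. *A unitary operator which preserves $\mathscr S$ and commutes with $x$ and $p$ is a scalar.*

**Proof.** The groups generated by $x$ and $x^2$ are multiplications, those generated by $p$ and $K_0$ are Fourier multipliers, and $K_1$ is diagonal in the Hermite basis. The operator $\frac12(xp+px)$ generates dilations, which are translations in $\log|x|$ on each half-line. Formula (3.1) integrates $i[K_\kappa,\ell(v)]=\ell(A_\kappa v)$. The two remaining operators reduce to these by

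$$K_{-1}=e^{i\pi K_1/4}\,\tfrac12(xp+px)\,e^{-i\pi K_1/4},\qquad K_{Ai}=e^{ip^3/3}\,\tfrac x2\,e^{-ip^3/3}.$$

The first identity follows from (3.1) for $\kappa=1$, and the second from $[x,p^3]=3ip^2$. This proves 1 and 2.

An operator as in 3 preserves the Gaussian line $\ker(x+ip)$ and commutes with $x-ip$. It therefore multiplies all Hermite functions by the same constant. $\square$

### 3.2 Purely quadratic potentials

**Proposition 3.2.1.** *Let $\Psi=re^{tA_\kappa}\mathbf e_\beta$ be a Floquet curve of type $(\kappa,n,T)$ for $\partial^2+V_2$. Set $c=\dot r+(1-\kappa)\,r\dot t\sin\beta\cos\beta$ and*

$$G_0=B\,e^{-i\beta K_1}e^{-itK_\kappa},\qquad B\varphi(x)=r^{-1/2}e^{icx^2/2r}\varphi(x/r).$$

*Then $G_0$ is a fundamental solution for $H_0=\frac12(p^2+V_2x^2)$, and*

$$G_0^{-1}xG_0=\ell(\Psi),\qquad G_0^{-1}pG_0=\ell(\dot\Psi),\tag{3.2}$$

$$G_0(\theta+2\pi)=G_0(\theta)\,\Pi^ne^{-iTK_\kappa}.\tag{3.3}$$

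**Proof.** Differentiating $\Psi$ and using (2.1), we find that the matrix with columns $\Psi,\dot\Psi$ is

$$e^{tA_\kappa}\,e^{\beta A_1}\begin{pmatrix}r&c\\0&1/r\end{pmatrix}.$$

Since $B^{-1}xB=rx$ and $B^{-1}pB=cx+p/r$, formula (3.1) now gives (3.2).

Let $\mathfrak q$ be the real span of $x^2$, $p^2$ and $xp+px$, which is also the span of the squares $\ell(v)^2$. The family $G_0$ is a product of four factors $e^{-i\lambda(\theta)Q}$ with $Q\in\mathfrak q$, two of which make up $B$. Conjugation by each factor permutes the $\ell(v)$, so it preserves $\mathfrak q$. Hence $\tilde H:=i\dot G_0G_0^{-1}$ belongs to $\mathfrak q$. In particular it has no scalar term, and this is what fixes the phase.

Differentiating (3.2) and using $\ddot\Psi=-V_2\Psi$, we get $i[\tilde H,x]=p$ and $i[\tilde H,p]=-V_2x$. An element of $\mathfrak q$ is determined by these two commutators, so $\tilde H=H_0$.

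Finally, $B$ is periodic, $\beta$ and $t$ increase by $n\pi$ and $T$ over a period, and $\Pi$ commutes with $K_\kappa$. This is (3.3). $\square$

### 3.3 General potentials

The lower-order terms are handled by following a classical trajectory, a device going back to K. Husimi [Hus].

**Lemma 3.3.1.** *Let $q$ be a trajectory of $D$, and let $\dot\chi=\frac12V_0+\frac14qV_1$. Then*

$$G=e^{-i\chi}\,W\,G_0,\qquad W=e^{-iq\dot q/2}e^{i\dot qx}e^{-iqp},$$

*is a fundamental solution of $D$. It satisfies $G^{-1}xG=\ell(\Psi)+q$ and $G^{-1}pG=\ell(\dot\Psi)+\dot q$.*

**Proof.** One has $WxW^{-1}=x-q$ and $WpW^{-1}=p-\dot q$, which gives the last two formulas. Also $i\dot WW^{-1}=\dot qp-\ddot qx+\frac12(q\ddot q-\dot q^2)$. Therefore

$$i\dot GG^{-1}=\dot\chi+i\dot WW^{-1}+WH_0W^{-1}=\dot\chi+H_0-(\ddot q+V_2q)\big(x-\tfrac12q\big)=H.\qquad\square$$

**Theorem 3.3.2 (monodromy).** *Let $D\in\mathcal S^{aff}_{\le2}$. There are a Floquet curve $\Psi$, of some type $(\kappa,n,T)$, a trajectory $q$ and a real constant $\gamma$ such that $M'=G(0)^{-1}MG(0)$ has the following form.*

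1. *If $D$ is non-resonant (families* (i), (ii), (iii)*), then*
$$M'=e^{-i\pi\gamma}\,\Pi^n\,e^{-iTK_\kappa},\qquad\gamma=\frac1{2\pi}\int_0^{2\pi}\big(V_0+\tfrac12qV_1\big)\,d\theta.$$
*Here any Floquet curve and any periodic trajectory may be used.*
2. *If $D$ is resonant and the Hill monodromy is not the identity (families* (i)ter, (iii)bis*), then $\kappa=0$ and $M'=e^{-i\pi\gamma}e^{-iTK_{Ai}}$.*
3. *If $D$ is resonant and the Hill monodromy is the identity (family* (i)bis*), then $M'=e^{-i\pi\gamma}e^{-ip}$.*

*In cases 1 and 2, $T=\mathrm{f.p.}\int_0^{2\pi}d\theta/\xi$, where $\xi$ is the stabilizer of $\Psi$. If $K$ denotes the model operator, then $GKG^{-1}$ is a periodic invariant of the motion, of degree two in $x,p$. Its quadratic part is the Ermakov–Lewis operator*

$$\tfrac12\Big[\xi p^2-\tfrac12\dot\xi(xp+px)+\big(\tfrac12\ddot\xi+V_2\xi\big)x^2\Big]=\frac1{2\xi}\Big[\kappa x^2+\big(\xi p-\tfrac12\dot\xi x\big)^2\Big].\tag{3.4}$$

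**Proof.** *Case 1.* If $q$ is periodic, then $W$ is periodic and $\chi$ increases by $\pi\gamma$ over a period. The formula follows from (3.3) and (1.4).

*The resonant cases.* The difference $\delta=q(\cdot+2\pi)-q$ solves the Hill equation, say $\delta=\mu\psi_1+\nu\psi_2$. Conjugating $G^{-1}xG=\ell(\Psi)+q$ by $M'$ and using (1.4), we obtain

$$\psi_1\,M'^{-1}xM'+\psi_2\,M'^{-1}pM'=\ell\big(\Psi(\theta+2\pi)\big)+\mu\psi_1+\nu\psi_2.\tag{3.5}$$

Resonance means that $\delta$ cannot be made zero by adding a Hill solution to $q$. So the Hill monodromy has the eigenvalue $1$. It is either the identity or, in a suitable basis, $e^{TA_0}$ with $T\neq0$.

*Case 2.* Here $\Psi(\theta+2\pi)=(\psi_1,\psi_2+T\psi_1)$. Adding a multiple of $\psi_2$ to $q$ changes $\mu$ at will and leaves $\nu$ fixed, so $\nu\ne0$. Replacing $\Psi$ by $(\lambda\psi_1,\psi_2/\lambda)$, with $\lambda\neq0$ real, changes $(T,\nu)$ into $(T/\lambda^2,\lambda\nu)$. We may thus arrange first that $\nu=-T/2$, and then that $\mu=-T^2/4$. Now (3.5) reads

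$$M'^{-1}xM'=x+Tp-T^2/4,\qquad M'^{-1}pM'=p-T/2.$$

The operator $e^{-iTK_{Ai}}$ satisfies the same relations, since $i[K_{Ai},x]=p$ and $i[K_{Ai},p]=-\frac12$. By Lemma 3.1.1(3), the two operators differ by a phase.

*Case 3.* Choose a basis with Wronskian $1$ and $\psi_1=\delta$. Then (3.5) gives $M'^{-1}xM'=x+1$ and $M'^{-1}pM'=p$. These are the relations satisfied by $e^{-ip}$, and we conclude in the same way.

*The last assertions.* The value of $T$ is Lemma 2.1.3(3). The operator $GKG^{-1}$ is invariant by construction, and it is periodic because $K$ commutes with $M'$. Inverting the formulas of Lemma 3.3.1 gives

$$GpG^{-1}=\psi_1(p-\dot q)-\dot\psi_1(x-q),\qquad GxG^{-1}=\dot\psi_2(x-q)-\psi_2(p-\dot q).$$

The quadratic part of $GKG^{-1}$ is therefore $\frac12(\psi_1p-\dot\psi_1x)^2+\frac\kappa2(\psi_2p-\dot\psi_2x)^2$. This equals (3.4), by the relations in the proof of Lemma 2.1.3(1). $\square$

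For the normal forms (i), (ii), (iii) one may take $q=0$, and $\gamma$ is then the constant term of the potential. In cases 2 and 3 the value of $\gamma$ carries no information, since conjugation by $e^{i\lambda p}$ or $e^{i\lambda x}$ adds an arbitrary constant to $K_{Ai}$ or $p$.

**Corollary 3.3.3.** *In cases 1 and 2, $M$ is unitarily equivalent to multiplication by $e^{-ikT-i\pi\gamma}$ in the spectral representation of the model operator, with $T=\mathrm{f.p.}\int_0^{2\pi}d\theta/\xi$. In case 3 the same holds with the model operator $p$ and $T=1$, and also with the model operator $K_0$ and any $T\ne0$.*

**Proof.** Let $T\ne0$, and cut $\mathbb R$ or $\mathbb R_+$ into intervals of length $2\pi/|T|$. This shows that multiplication by $e^{-ikT}$ on $L^2(\mathbb R)$ or $L^2(\mathbb R_+)$ is a countably infinite direct sum of copies of multiplication by $z$ on the unit circle. Its unitary class therefore does not depend on $T$, and is unchanged by a constant phase.

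This gives the last assertion. It also removes the factor $\Pi^n$, which occurs only for $\kappa\le0$ and is a constant phase on the even and on the odd functions. The rest is Theorem 3.3.2 and Lemma 3.1.1(2). $\square$

## 4 Isotropy algebras and comparison with the original statements

The isotropy algebras, which are the main tool of [U], have not been needed. They may now be read off from the monodromy.

**Proposition 4.1.** *The isotropy algebra of $D$ is isomorphic to the Lie algebra of operators $iQ$, where $Q$ is a hermitian polynomial of degree at most two in $x,p$ commuting with $M$.*

**Proof.** The generator $\mathcal L_f+\mathcal Y_g+\mathcal M_h$ of [RU] acts on wave functions as $iJ-\frac i2fD$, where

$$J=fH-\tfrac14\dot f(xp+px)+\tfrac14\ddot fx^2-gp+\dot gx+h.$$

A direct computation gives

$$2\big(\dot J+i[H,J]\big)=\big(\tfrac12\dddot f+2V_2\dot f+\dot V_2f\big)x^2+\big(2\ddot g+2V_2g+f\dot V_1+\tfrac32\dot fV_1\big)x+2\dot h+gV_1+\tfrac{d}{d\theta}(fV_0).$$

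Up to sign, the right-hand side is the variation of the potential under this generator. Its vanishing is a linear differential system for $(f,g,h)$, whose six initial values correspond bijectively to $Q=J(0)$. A solution satisfies $J(2\pi)=MQM^{-1}$, so it is periodic exactly when $Q$ commutes with $M$. The generator acts on solutions of $D\psi=0$ as $iJ$, so brackets are preserved. $\square$

By Theorem 3.3.2, these $Q$ are spanned, after conjugation, by $1$ and the following operators.

| Monodromy | Further generators |
|---|---|
| case 1, $\kappa=-1$, or $\kappa=1$ with $T\notin\pi\mathbb Z$ | $K_\kappa$ |
| case 1, $\kappa=1$, $T/\pi$ odd | $x^2,\ p^2,\ xp+px$ |
| case 1, $\kappa=1$, $T/\pi$ even | $x^2,\ p^2,\ xp+px,\ x,\ p$ |
| case 1, $\kappa=0$, $n$ odd | $p^2$ |
| case 1, $\kappa=0$, $n$ even; case 3 | $p^2,\ p$ |
| case 2 | $K_{Ai}$ |

We end with the three corrections announced in the introduction. Numbers refer to the arXiv text of [U]; we have not compared it with the journal version.

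**(a) The list of orbits.** Theorem 2.4.3 of [U] omits the family (i)ter and the values $\alpha<0$ in (iii) and (iii)bis. Neither can be dropped. By (1.3), the conjugacy class of the Hill monodromy and the existence of a Hill solution without zeros are orbit invariants. Among the resonant families, only (i)ter has such a solution. For $v_{n,\alpha}$, the sign of $T$ is opposite to that of $\alpha$, and it is a conjugacy invariant of $\pm e^{TA_0}$ in $SL(2,\mathbb R)$. Finally, $v_{n,\alpha}$ is not equivalent to the potential $0$, since all its Hill solutions have zeros.

**(b) The Maslov factor.** In case 1, an even or odd generalized eigenfunction of the invariant, with eigenvalue $k$, is multiplied over one period by $(\mp i)^ne^{-ikT-i\pi\gamma}$. The factor $(\mp i)^n$ is absent from Theorems 3.5.2 and 3.6.1 of [U]. As a check, $v_{n,\alpha}$ tends to $n^2/4$ when $\alpha\to0$, and the monodromy of that oscillator is $\Pi^n$.

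**(c) The family (i)bis.** Theorem 4.9 of [U] uses a field $\xi$ proportional to $\sin^2y$, where $y=n\theta-\sigma/2$. The regularized integral of $1/\xi$ is then zero, so (0.1) would make $M$ a scalar. This contradicts case 3 of Theorem 3.3.2. The discrepancy comes from the term in $\sqrt{2k'}$ discarded after Lemma 4.8 there. Its coefficient is proportional to $\sin3y/\sin^3y=3/\sin^2y-4$, whose regularized mean is $-4$ and not $0$. That term is linear in the momentum, in agreement with the translation found in case 3.
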